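\documentclass[a4paper]{article}
\usepackage{indentfirst,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\red}{{\rm red}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{A short proof of the duality theorem for a singular fiber
in a family of algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lu and Tan proved a duality theorem for the Chern number $\chi_F$ of a
singular fiber, together with sharp bounds and a description of the
extremal fibers. We will give a short proof of the whole theorem. The
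duality is obtained from the Riemann--Roch formula on one surface. Both
bounds follow from the fact that a product of cyclotomic polynomials
takes an integer value at $1$.
\end{abstract}

\section{Introduction and main results}

The Chern number $\chi_F$ of a singular fiber $F$ measures how much the
degree of the Hodge bundle drops under the semistable reduction of $F$.
The purpose of this paper is to give a simpler proof of the duality
theorem of Lu and Tan for this number (\cite{LT}, Theorem 1.1),
including its inequalities and their cases of equality.

Throughout, $X$ is a smooth complex projective surface and $f:X\to C$ is
a relatively minimal fibration of genus $g\geq 2$ (see Remark
\ref{genus1} for $g=1$). We write
$$\chi_f=\chi(\sO_X)+(g-1)\chi(\sO_C).$$
Fix a fiber $F$ over $p\in C$. Take a base change $\widetilde C\to C$ of
degree $d$ which makes the fibers over $p$ semistable and is unramified
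over the other critical values of $f$, and let $\widetilde f$ be the
relatively minimal pullback fibration. Following Tan \cite{Ta96}, one
defines
\begin{equation}\label{defchi}
\chi_F=\chi_f-\frac1d\chi_{\widetilde f}\,.
\end{equation}
This is a local invariant of $F$, the same for all such base changes.

Let $\bar F=\sum n_i\Gamma_i$ be the minimal normal crossing model of
$F$, and put
$$M_F={\rm lcm}\{n_i\},\qquad N_{\bar F}=g-p_a(\bar F_\red).$$
If $t$ is a local coordinate at $p$, the base change $t=s^n$ turns $F$
into a relatively minimal fiber $F_n$, its {\it $n$-th root model}. For
$n\equiv-1\pmod{M_F}$, Lu and Tan call $F^*=F_n$ a {\it dual fiber} of
$F$. The prototype is Kodaira's pair ${\rm II}$, ${\rm II}^*$ of
elliptic fibers, for which $\chi=\frac16$ and $\frac56$.

\begin{theorem}\label{main} {\bf (Duality theorem, Lu--Tan \cite{LT})} \
We have $0\leq N_{\bar F}\leq g$, and the following statements hold for
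any dual fiber $F^*$ of $F$.
\begin{enumerate}
\item[$1)$] $N_{\bar F^*}=N_{\bar F}$.
\item[$2)$] $\chi_F+\chi_{F^*}=N_{\bar F}$.
\item[$3)$] $\frac16N_{\bar F}\leq\chi_F\leq\frac56N_{\bar F}$. The
lower (resp.\ upper) bound is attained exactly when $F$ (resp.\ $F^*$)
is reduced and has no singularities other than nodes and ordinary cusps.
\end{enumerate}
\end{theorem}

The proof in \cite{LT} starts from the formula of \cite{Ta96} for
$\chi_F$, which involves three invariants $\mu$, $\alpha$, $\beta$ of
curve singularities. For the duality, it finds congruences among the
multiplicities along the Hirzebruch--Jung chains of the dual fiber and
applies Dedekind's reciprocity law. For the bounds, it uses the
inequality $\mu\geq\alpha+\beta$, whose case of equality rests on a
table of the $ADE$ singularities. None of these is needed below. We
deduce Theorem \ref{main} from the next statement, which we prove
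directly from \eqref{defchi}. Here $\{x\}=x-\fl{x}$.

\begin{theorem}\label{expo} Let $N=N_{\bar F}$. Then $N\geq0$, and there
are numbers $a_1,\dots,a_N$ in $(0,1)\cap\frac1{M_F}\mathbb Z$ with the
following properties.
\begin{enumerate}
\item[$1)$] $\chi_{F_n}=\sum_{i}\{na_i\}$ for every $n\geq1$. In
particular, $\chi_F=\sum_i a_i$.
\item[$2)$] $\prod_{i}2\sin(\pi a_i)\geq1$.
\item[$3)$] $a_i<\frac14$ for all $i$ if and only if $F$ is reduced and
has no singularities other than nodes and ordinary cusps.
\end{enumerate}
\end{theorem}

In these terms, the duality is the identity $\{a\}+\{-a\}=1$, and
$\frac16$, $\frac56$ are the two solutions of $2\sin\pi x=1$ in $(0,1)$.

The numbers $a_i$ are known from other points of view. They are the
nonzero jumps of the Jacobian in the sense of Edixhoven \cite{Ed}, and
the $e^{\pm2\pi\sqrt{-1}a_i}$ are eigenvalues of the monodromy
\cite{HN}. In that language the formula $\chi_F=\sum a_i$ is known (see
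\cite{HN}, the introduction of \cite{EHN24}, and \cite{LW}, (2.6)), and
one can also derive 1) and 2) of Theorem \ref{main} from it. The work
closest to ours is that of Eriksson, Halle and Nicaise (\cite{EHN15},
\S5.4). Using N\'eron models and logarithmic geometry, they compute the
jumps from the divisors $\fl{c\bar F}$ when $\gcd\{n_i\}=1$, and show
that the number of nonzero jumps is the unipotent rank. Lemma
\ref{mono} is an elementary counterpart of their computation. Similarly,
\eqref{acampo} is a form of A'Campo's formula \cite{AC}.

What we have not found in the literature is the present proof of the
bounds and of their cases of equality. The device of combining
convexity with the integrality of a norm is of course old; compare
Siegel's work \cite{Si} on traces of algebraic integers. We use no
result from the papers named in this paragraph and the previous one.

As an application, we recover the statements on $\chi_F$ in Theorem 1.2
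of \cite{LT}. The bounds and classifications in \cite{LT} concerning
$c_1^2(F)$ and $c_2(F)$ are separate results and are not treated here.

\begin{corollary}\label{cor} If $F$ is not semistable, then
$\frac16\leq\chi_F\leq\frac{5g}6$. The lower (resp.\ upper) bound is
attained exactly when $F$ (resp.\ $F^*$) is reduced and its
singularities are one ordinary cusp (resp.\ $g$ ordinary cusps) and
possibly some nodes.
\end{corollary}

\section{Root models $F_n$ of a fiber $F$}

In this section we compare $\chi_{F_n}$ with $\chi_F$. Besides
Riemann--Roch, we will use three textbook facts (\cite{BPV}, Ch.~III,
\S\S5, 8, 10).
\begin{enumerate}
\item[(i)] The normalization of $s^n=x^ay^b$ has only cyclic quotient
singularities. These are rational, so resolving them preserves
$\chi(\sO)$.
\item[(ii)] {\it Zariski's lemma}: a divisor $A$ supported on $F$ has
$A^2\leq0$, with equality only if $A$ is a rational multiple of $F$.
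\item[(iii)] {\it Semistable reduction}: $F_n$ is semistable if $M_F$
divides $n$.
\end{enumerate}

\subsection{Normal crossing model}

Let $\sigma:\bar X\to X$ be obtained by blowing up, as long as there are
any, the singular points other than nodes of the reduced total transform
of $F$. Then $\bar F=\sigma^*F$. Further blowing-ups would preserve
$p_a(\bar F_\red)$ and replace $M_F$ by a multiple, so nothing is lost
by working with this model. We write $\bar f=f\circ\sigma$,
$K=K_{\bar X}$, $M=M_F$ and $N=N_{\bar F}$.

\begin{definition} For $0\leq c<1$, put
$D_c=\fl{c\bar F}=\sum\fl{cn_i}\Gamma_i$ and
$$h(c)=\chi(\sO_{\bar X})-\chi(\sO_{\bar X}(D_c))=\tfrac12D_c(K-D_c).$$
\end{definition}

\subsection{$n$-th root model}\label{root}

Let $n\geq1$, and let $L$ be a line bundle of large degree $\ell$ on
$C$. A general divisor in $|L^n|$ through $p$ is reduced and contains no
other critical value of $f$. Let $C_n\to C$ be the cyclic cover of
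degree $n$ defined by it, and let $f_n$ be the relatively minimal
pullback fibration. Its fiber over $p$ is $F_n$.

Let $\rho:Y\to\bar X$ be the normalization of $\bar X\times_CC_n$. We
have the usual eigensheaf decomposition (\cite{EV}, \S3)
\begin{equation}\label{cyclic}
\rho_*\sO_Y=\bigoplus_{j=0}^{n-1}\bar f^*L^{-j}\otimes
\sO_{\bar X}(D_{j/n}),
\end{equation}
whose $j$-th summand near $\bar F$ is $s^j\sO_{\bar X}(D_{j/n})$.
Indeed, the fiber product is smooth away from $\bar F$. Near $\bar F$,
for a meromorphic function $u$ on $\bar X$, the function $s^ju$ is
holomorphic on $Y$ if and only if its $n$-th power $t^ju^n$ is, that is,
${\rm div}(u)+\frac jn\bar F\geq0$.

\begin{lemma}\label{base} \
$\displaystyle n\chi_F-\chi_{F_n}=\sum_{j=0}^{n-1}h(j/n)$.
\end{lemma}

\begin{proof} By Riemann--Roch, the $j$-th summand of \eqref{cyclic} has
Euler characteristic $\chi(\sO_X)+j\ell(g-1)-h(j/n)$. We also have
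$\chi(\sO_{C_n})=\sum_j(\chi(\sO_C)-j\ell)$. By (i),
$$\chi_{f_n}=\chi(\sO_Y)+(g-1)\chi(\sO_{C_n})
=n\chi_f-\sum_{j=0}^{n-1}h(j/n).$$
Now take a semistable reduction $\widetilde f$ of $F_n$, of degree $d$,
whose other branch points are general. It is also a semistable reduction
of $F$, of degree $nd$. Hence \eqref{defchi} gives
$\chi_{f_n}-\chi_{F_n}=\frac1d\chi_{\widetilde f}=n(\chi_f-\chi_F)$, and
the lemma follows.
\end{proof}

\section{Local invariants $a_i$ and proof of Theorem \ref{expo}}

\subsection{Exponents of a fiber}

For $0\leq j\leq M-1$, the divisor $D_c$ is constant on
$[\frac jM,\frac{j+1}M)$, with value
$$Z_j=\sum_i\fl{j/q_i}\,\Gamma_i,\qquad\text{where } q_i=M/n_i.$$
Since $\fl{j/q_i}+\fl{(M-1-j)/q_i}=n_i-1$, we have
\begin{equation}\label{sym}
Z_j+Z_{M-1-j}=\bar F-\bar F_\red.
\end{equation}
In particular $Z_{M-1}=\bar F-\bar F_\red$, as $Z_0=0$. Denote the jumps
of $h$ by
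$$m_j=h\!\left(\tfrac jM\right)-h\!\left(\tfrac{j-1}M\right),\qquad
1\leq j\leq M-1.$$

\begin{lemma}\label{mono} The $m_j$ are non-negative integers with sum
$N$.
\end{lemma}

\begin{proof} By the adjunction formula, their sum is
$$\tfrac12(\bar F-\bar F_\red)(K-\bar F+\bar F_\red)
=(g-1)-(p_a(\bar F_\red)-1)=N.$$

Take $n=M$ in \S\ref{root}, and let $Y_0\subset Y$ be the fiber $s=0$.
It is connected because the general fiber is. Over a general point of
$\Gamma_i$, the surface $s^M=x^{n_i}$ splits into the smooth branches
$x=\varepsilon s^{q_i}$, $\varepsilon^{n_i}=1$, and $s$ is a coordinate
on each of them. So $Y_0$ is generically reduced. Being a Cartier
divisor on a normal surface, it is reduced. Thus $h^0(\sO_{Y_0})=1$.

Multiplication by $s$ maps each summand of \eqref{cyclic} into the next,
and the last one onto $t\,\sO(Z_{M-1})=\sO(-\bar F_\red)$. Therefore
$$\rho_*\sO_{Y_0}\cong\sO_{\bar F_\red}\oplus\bigoplus_{j=1}^{M-1}Q_j,
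\qquad Q_j=\sO_{\bar X}(Z_j)/\sO_{\bar X}(Z_{j-1}).$$
The first summand contains the constants, so $h^0(Q_j)=0$. Hence
$m_j=-\chi(Q_j)=h^1(Q_j)\geq0$.
\end{proof}

\begin{definition} The {\it exponents} $a_1,\dots,a_N$ of $F$ are the
numbers $1-\frac jM$, each repeated $m_j$ times. Equivalently,
\begin{equation}\label{count}
h(c)=\#\{\,i : a_i\geq1-c\,\},\qquad 0\leq c<1.
\end{equation}
\end{definition}

\subsection{Formula for $\chi_{F_n}$}

\begin{proof}[Proof of Theorem \ref{expo}, $1)$] There are $\fl{na_i}$
integers $j$ with $0\leq j<n$ and $a_i\geq1-\frac jn$. So Lemma
\ref{base} and \eqref{count} give
$$n\chi_F-\chi_{F_n}=\sum_i\fl{na_i}.$$
For $n=M$, the fiber $F_n$ is semistable, so $\chi_{F_n}=0$ and
$\chi_F=\sum a_i$. Substituting this back, we get
$\chi_{F_n}=\sum\{na_i\}$ for all $n$.
\end{proof}

\subsection{A cyclotomic inequality}

\begin{proof}[Proof of Theorem \ref{expo}, $2)$] The divisor
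$B_j=Z_j-Z_{j-1}$ is the sum of those $\Gamma_i$ with $q_i\,|\,j$. It
depends only on $\gcd(j,M)$; in particular $B_{M-j}=B_j$. By the
definition of $h$, we have $m_j=\frac12B_j(K-Z_j-Z_{j-1})$. From
\eqref{sym} and $B_j\bar F=0$ we obtain
\begin{equation}\label{acampo}
m_j+m_{M-j}=B_j(K+\bar F_\red).
\end{equation}
The left hand side is the multiplicity of $e^{2\pi\sqrt{-1}j/M}$ as a
root of
$$P(x)=\prod_{i=1}^N\big(x-e^{2\pi\sqrt{-1}a_i}\big)
\big(x-e^{-2\pi\sqrt{-1}a_i}\big),$$
and the right hand side depends only on the order of this root of unity.
So $P$ is a product of cyclotomic polynomials. Hence the positive number
$P(1)=\prod_i(2\sin\pi a_i)^2$ is an integer, and it is at least $1$.
\end{proof}

\subsection{Fibers with small exponents}

\begin{proof}[Proof of Theorem \ref{expo}, $3)$] By \eqref{count}, all
$a_i$ are less than $\frac14$ if and only if $h(\frac34)=0$. Let
$\sE_\nu$ be the total transform on $\bar X$ of the exceptional curve of
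the $\nu$-th blowing-up in $\sigma$. These divisors have square $-1$ and
are orthogonal to each other and to pullbacks from $X$. We have
$$K=\sigma^*K_X+\sum\sE_\nu,\qquad D_c=\sigma^*A+\sum k_\nu\sE_\nu,$$
where $A=\fl{cF}$ and the $k_\nu$ are integers. Thus
\begin{equation}\label{squares}
2h(c)=(K_XA-A^2)+\sum_\nu k_\nu(k_\nu-1).
\end{equation}
As $f$ is relatively minimal, $K_X$ has non-negative degree on each
component of $F$, and $K_XF=2g-2>0$. By Zariski's lemma, $K_XA-A^2>0$
unless $A=0$.

Now take $c=\frac34$, so that $A=0$ means that $F$ is reduced. Then
$h(\frac34)=0$ if and only if $F$ is reduced and every $k_\nu$ is $0$ or
$1$.

Assume that $F$ is reduced. Then $k_\nu$ is the coefficient in $D_{3/4}$
of the $\nu$-th exceptional curve, minus the coefficients of the earlier
exceptional curves through the $\nu$-th center. A singular point of $F$
either has multiplicity $m\geq3$, or is a double point $y^2=x^r$. Nodes
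are not blown up. In the other cases, the blowing-ups over the point
begin as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}\hline
singular point & multiplicities in $\bar F$ & coefficients in $D_{3/4}$
& $k_\nu$\\ \hline
$m\geq3$ & $m,\dots$ & $\fl{3m/4},\dots$ & $\fl{3m/4},\dots$\\ \hline
$y^2=x^r$, $r\geq4$ & $2,\,4,\dots$ & $1,\,3,\dots$ & $1,\,2,\dots$\\
\hline
$y^2=x^3$ & $2,\,3,\,6$ & $1,\,2,\,4$ & $1,\,1,\,1$\\ \hline
\end{tabular}
\end{center}
In the first two rows some $k_\nu$ is at least $2$. The last row is the
complete resolution of an ordinary cusp. So all $k_\nu$ are $0$ or $1$
exactly when $F$ has only nodes and ordinary cusps.
\end{proof}

The choice of $\frac34$ is suggested by the familiar log canonical
thresholds $\frac56$ of a cusp and $\frac34$ of a tacnode.

\begin{example} Let $F$ be the fiber at $t=0$ of the genus two family
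$y^2=x^5+t$. The exceptional curves have multiplicities $2,4,5,10$. By
\eqref{squares}, $h$ takes the values $0,1,1,2$ at
$c=\frac6{10},\frac7{10},\frac8{10},\frac9{10}$. So the exponents are
$\frac1{10}$ and $\frac3{10}$, and $\chi_F=\frac25$,
$\chi_{F^*}=\frac85$. Thus a single exponent can be smaller than
$\frac16$, although their mean cannot.
\end{example}

\section{Proof of Theorem \ref{main}}

We have seen that $N\geq0$. Since $\bar F_\red$ is reduced and
connected, its arithmetic genus is non-negative, so $N\leq g$.

\subsection{Duality for $\chi$}

Let $F^*=F_n$ with $n\equiv-1\pmod M$. By 1) of Theorem \ref{expo},
$$\chi_{F^*}=\sum_i\{-a_i\}=\sum_i(1-a_i)=N-\chi_F.$$
This proves 2).

Choose a positive integer $n'\equiv-1\pmod{M_FM_{F^*}}$. Then
$F^{**}=F_{nn'}$ is a dual fiber of $F^*$. As $nn'\equiv1\pmod M$, the
same formula gives $\chi_{F^{**}}=\chi_F$. Applying 2) to $F^*$, we get
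$$N_{\bar F^*}=\chi_{F^*}+\chi_{F^{**}}=\chi_{F^*}+\chi_F=N.$$
This proves 1).

\subsection{Bounds on $\chi$ and the cases of equality}

If $N=0$, then $\chi_F=0$ and the bounds hold. If $N>0$, then
$\chi_F/N\in(0,1)$ is the mean of the $a_i$. The function
$\log\sin\pi x$ is strictly concave on $(0,1)$, so 2) of Theorem
\ref{expo} gives
\begin{equation}\label{jensen}
1\leq\Big(\prod_{i=1}^N2\sin\pi a_i\Big)^{1/N}
\leq2\sin\frac{\pi\chi_F}N\,.
\end{equation}
Hence $\frac16\leq\chi_F/N\leq\frac56$.

Suppose that $\chi_F=\frac16N$. Then every $a_i$ equals $\frac16$: this
is vacuous if $N=0$, and otherwise equality holds throughout
\eqref{jensen}, which forces the $a_i$ to coincide. By 3) of Theorem
\ref{expo}, $F$ is reduced with only nodes and ordinary cusps.
Conversely, for such a fiber $M$ divides $6$ and $0<a_i<\frac14$. So
every $a_i$ equals $\frac16$, and $\chi_F=\frac16N$.

Finally, by 1) and 2), the equality $\chi_F=\frac56N_{\bar F}$ is
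equivalent to $\chi_{F^*}=\frac16N_{\bar F^*}$, and we apply the
previous paragraph to $F^*$. Theorem \ref{main} is proved.
\hfill$\Box$

\begin{remark}\label{genus1} The hypothesis $g\geq2$ was used only after
\eqref{squares}, to deal with the case where $A$ is a nonzero rational
multiple of $F$. This case occurs only for multiple fibers. So for $g=1$
the same proof gives 1), 2) and the bounds, and it gives the criterion
for equality when $F$ (resp.\ $F^*$) is not a multiple fiber. The
exception is necessary, since a multiple elliptic fiber has
$\chi_F=N_{\bar F}=0$.
\end{remark}

\subsection{Applications}

\begin{proof}[Proof of Corollary \ref{cor}] The resolution of an
ordinary cusp lowers the arithmetic genus of the reduced total transform
by one. So a reduced fiber whose singularities are $k$ ordinary cusps
and some nodes has $N=k$.

If a fiber has $N=0$, then $\chi_F=0=\frac16N$. By Theorem \ref{main} it
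is of the above kind with $k=0$, that is, semistable. For a
non-semistable fiber we therefore have
$$\frac16\leq\frac N6\leq\chi_F\leq\frac{5N}6\leq\frac{5g}6.$$
The cases of equality follow from 1) and 3) of Theorem \ref{main}, with
$N=1$ and $N=g$ respectively.
\end{proof}

\bigskip\noindent{\it Question}: Can the bounds of \cite{LT} on
$c_1^2(F)$ be obtained in a similar way, by twisting \eqref{cyclic} with
pluricanonical sheaves?

\begin{thebibliography}{99}

\bibitem{AC} N. A'Campo: {\it La fonction z\^eta d'une monodromie},
Comment. Math. Helv., {\bf 50} (1975), 233--248.

\bibitem{BPV} W. Barth, C. Peters, A. Van de Ven: {\it Compact complex
surfaces}, Springer, 1984.

\bibitem{Ed} B. Edixhoven: {\it N\'eron models and tame ramification},
Compositio Math., {\bf 81} (1992), 291--306.

\bibitem{EHN15} D. Eriksson, L. H. Halle, J. Nicaise: {\it A logarithmic
interpretation of Edixhoven's jumps for Jacobians}, Adv. Math.,
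{\bf 279} (2015), 532--574. arXiv:1403.5538.

\bibitem{EHN24} D. Eriksson, L. H. Halle, J. Nicaise: {\it Base change
conductors through intersection theory and quotient singularities}.
arXiv:2410.15370.

\bibitem{EV} H. Esnault, E. Viehweg: {\it Lectures on vanishing
theorems}, DMV Seminar {\bf 20}, Birkh\"auser, 1992.

\bibitem{HN} L. H. Halle, J. Nicaise: {\it Jumps and monodromy of
abelian varieties}, Doc. Math., {\bf 16} (2011), 937--968.

\bibitem{LW} X.-L. Liu, J.-Y. Wang: {\it Sharp lower bounds for modular
invariants of fibrations of genus three}. arXiv:2612.42681.

\bibitem{LT} J. Lu, S.-L. Tan: {\it Inequalities between the Chern
numbers of a singular fiber in a family of algebraic curves}, Trans.
Amer. Math. Soc., {\bf 365} (2013), 3373--3396. arXiv:1003.1767.

\bibitem{Si} C. L. Siegel: {\it The trace of totally positive and real
algebraic integers}, Ann. of Math., {\bf 46} (1945), 302--312.

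\bibitem{Ta96} S.-L. Tan: {\it On the invariants of base changes of
pencils of curves}, II, Math. Z., {\bf 222} (1996), 655--676.

\end{thebibliography}
\end{document}
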